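# Deciding Definability in the One-Dimensional Fragment over Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that it is decidable whether a regular language of finite unranked trees can be defined, using the child and descendant relations, in the one-dimensional fragment of first-order logic, or equivalently in two-variable logic with counting. It follows that definability in two-variable logic, and hence in Core XPath, is decidable for ordered trees of bounded branching. It also follows that definability in the vertical fragment of Core XPath is decidable for arbitrary trees. Earlier decision procedures for two-variable logics on trees did not allow the child relation.

## 1. Introduction

In the one-dimensional fragment $\mathrm F_1$ of first-order logic, quantifiers come in existential or universal blocks, and no block may leave two variables free. Kieroński and Kuusisto [KK21] compared it with other logics over trees, where the available relations are child $\downarrow$, descendant $\downarrow_+$, next sibling $\to$ and following sibling $\to^+$. With all four relations, $\mathrm F_1$ has the same expressive power as two-variable logic $\mathrm{FO}^2$, its counting extension $\mathrm C^2$, its guarded fragment $\mathrm{GF}^2$, the unary negation fragment UNFO, and CoreXPath. With $\downarrow$ and $\downarrow_+$ alone, it has the power of $\mathrm C^2$.

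These equivalences single out robust classes of tree properties, but they do not tell us which properties belong to them. This is the *definability problem*: given a regular language, decide whether the logic defines it. Over words it was solved for $\mathrm{FO}^2$, and hence for $\mathrm F_1$, by Thérien and Wilke [TW98]. Over trees the study of such problems goes back to Thomas [Tho84]; see [Blu24] for a recent account.

The decision procedures closest to our subject fall into two groups. In the first, the logic has the child relation but cannot look at distant ancestors. This group includes the temporal logic EX+EF [BW06], first-order logic with the child relation [BS09], and local testability [PS11]. In the second, the logic sees ancestors and descendants but has no child relation. This group includes Boolean combinations of existential sentences [BSS12], Bojańczyk's two-way temporal logic [Boj09], and the two-variable logics of Place and Segoufin [PS15].

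To our knowledge, no procedure was known for a two-variable logic with both $\downarrow$ and $\downarrow_+$, even over binary trees. Over words, the successor is usually added by a transfer theorem based on padding with idempotents [Str85]. We know of no counterpart for trees.

**Our results.** We show that the two vertical relations can be handled together.

**Theorem 1.1.** *The following questions about a regular language $L$ of finite trees are decidable.*

1. *Is $L$ definable in $\mathrm F_1[\downarrow,\downarrow_+]$, equivalently in $\mathrm C^2[\downarrow,\downarrow_+]$?*
2. *Is $L$ definable in $\mathrm{CoreXPath}[\downarrow,\downarrow_+]$, equivalently in $\mathrm{GF}^2$ or UNFO over this signature?*
3. *For $L$ of bounded branching: is $L$ definable in $\mathrm F_1[\downarrow,\downarrow_+,\to,\to^+]$, equivalently in $\mathrm{FO}^2$, $\mathrm C^2$, $\mathrm{GF}^2$, UNFO or CoreXPath?*

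Parts 1 and 2 allow unbounded branching. Part 3 settles the problem for ranked trees, in particular for binary trees. We do not settle the case in which unbounded branching and sibling relations occur together.

The proof shows that undefinability always has a finite cause. Either $L$ depends on the order of siblings or on their number beyond every threshold, or its automaton contains a pattern that we call an *obstruction*.

Two ideas come from earlier work. As in [Boj09, PS15], we look for a region of a tree that is saturated from above and from below, and we standardize the subtrees that leave it. Our indistinguishable trees are built recursively, as in Potthoff's treatment of Boolean expressions [Pot95] and the confusion arguments of [BSW12]. To handle the child relation we add a compactness argument, which describes the saturated region by finitely many labels, and a way of passing between two such labellings along a long overlap.

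**Organization of the paper.** Section 2 introduces types. Section 3 defines obstructions and states the characterization, whose two directions are proved in Sections 4 and 5. Section 6 derives Theorem 1.1, and Section 7 lists what remains open.

## 2. Preliminaries

### 2.1. Trees and regular languages

Trees are finite and unranked, and every node carries a letter from a finite alphabet. *Ancestor* and *descendant* always mean proper ones. A *context* is a tree with one leaf replaced by a hole.

Fix a regular language $L$. Two trees are equivalent if no context puts one of them in $L$ and the other outside $L$. The finitely many classes form the set $Q$ of *states*. The *value* of a node is the class of its subtree. A node with letter $a$ whose children have values $q_1,\dots,q_n$ has a value $\delta(a,q_1\cdots q_n)$. It is standard that $Q$ and finite automata for the word languages $\{w:\delta(a,w)=q\}$ can be computed.

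We say that $L$ has *threshold* $c\ge1$ if $\delta(a,w)$ depends only on $a$ and on the number of occurrences of each state in $w$, counted up to $c$. A threshold exists exactly when all these word languages are commutative and aperiodic. This is decidable, and the least threshold can then be computed. When $L$ has a threshold we ignore the order of siblings.

**Lemma 2.1.** *Let $m,m'$ be equal, or both at least $c|Q|$. For every list of $m$ states there is a list of $m'$ states with the same multiplicities up to $c$.*

*Proof.* In the second case some state occurs at least $c$ times. Cut all multiplicities down to $c$ and pad with that state. ∎

### 2.2. Logics

We use the logics as defined in [KK21]. In particular, CoreXPath is the modal logic with a forward and a backward modality for each available relation. A formula with one free variable *defines* the set of trees at whose root it holds.

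**Theorem 2.2** ([KK21, Theorems 5.1 and 5.2]). *For formulas with one free variable, $\mathrm F_1$, $\mathrm{FO}^2$, $\mathrm C^2$, $\mathrm{GF}^2$, UNFO and CoreXPath are equally expressive over $\{\downarrow,\downarrow_+,\to,\to^+\}$. Over $\{\downarrow,\downarrow_+\}$, the logics $\mathrm F_1$ and $\mathrm C^2$ are equally expressive, and so are CoreXPath, $\mathrm{GF}^2$ and UNFO.*

Until Section 6, *definable* means definable in $\mathrm C^2[\downarrow,\downarrow_+]$.

### 2.3. Types

The *$0$-type* $\mathrm{tp}_0(v)$ of a node is its letter. The *$(k+1)$-type* $\mathrm{tp}_{k+1}(v)$ records:

- the $k$-type of $v$;
- the $k$-type of its parent, or that it has none;
- the number of its children of each $k$-type, counted up to $k+1$;
- the sets $\mathrm{Anc}_k(v)$ and $\mathrm{Desc}_k(v)$ of $k$-types of its ancestors and descendants.

There are finitely many $k$-types. A property of nodes is *type-determined* if, for some $k$, it depends only on the $k$-type.

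**Lemma 2.3.** *A property is definable if and only if it is type-determined.*

*Proof.* Types are clearly definable. For the converse we use induction on formulas. It suffices to take a type-determined property $P$ and show that the number of $P$-nodes in each position relative to $v$, counted up to $n$, is type-determined. The positions are: $v$ itself, parent, other ancestor, child, other descendant, and incomparable node.

Bounded sums of type-determined quantities over children are type-determined. So are bounded sums over ancestors, by nesting "has an ancestor such that". This handles the first four positions.

Let $s_n(v)$ count the $P$-nodes in the subtree of $v$, up to $n$. Then $s_1$ is type-determined. Moreover, $s_{n+1}(v)=n+1$ exactly when this subtree contains a node $w$ with
$$[w\in P]+\sum_{w\downarrow w'}s_n(w')\ge n+1,$$
as one sees by taking a lowest node with more than $n$ $P$-nodes in its subtree. So every $s_n$ is type-determined. Descendants other than children are counted by summing $s_n$ over grandchildren. Incomparable nodes are counted by summing $s_n$ over the siblings of $w$, and then over all $w$ on the path to $v$. The inner sum is determined by types of $w$ and its parent. ∎

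Hence a definable language has a threshold. Indeed, no $k$-type changes when siblings are reordered, or when a subtree occurring at least $k\ge1$ times among siblings is repeated once more.

**Lemma 2.4.**

(a) *Let $x$ in $\mathfrak T$ and $x'$ in $\mathfrak T'$ have the same $k$-type. Replace the subtree of $x$ by that of $x'$. Then every node of the result keeps the $k$-type it had in $\mathfrak T$ or $\mathfrak T'$.*

(b) *Let $y$ be a child of $x$, and let $w$ lie in the subtree of $y$. Then $\mathrm{tp}_k(w)$ is determined by $\mathrm{tp}_k(x)$ and the $k$-type of $w$ in that subtree taken alone.*

*Proof.* Both parts follow by induction on $k$.

In (a), the $(k+1)$-type of a node sees the other side of the cut only through the $k$-types of $x$ and its parent, $\mathrm{Anc}_k(x)$ and $\mathrm{Desc}_k(x)$. All of these are recorded in $\mathrm{tp}_{k+1}(x)$.

In (b), the $(k+1)$-type of $w$ sees the outside of the subtree only through $\mathrm{tp}_k(x)$ and $\mathrm{Anc}_k(x)$. ∎

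## 3. Obstructions

In Sections 3–5, $L$ has threshold $c$.

### 3.1. Labels and charts

An *item* is a state or a *pair* $(p,p')$ of distinct states. An *$a$-transition* is a tuple of items $(\iota;\iota_1,\dots,\iota_n)$ of one of two kinds:

- all items are states and $\iota=\delta(a,\iota_1\cdots\iota_n)$;
- $\iota$ and exactly one $\iota_i$ are pairs, and this equation holds in each of the two coordinates.

A *run* on a tree assigns items to nodes so that every non-leaf node forms a transition with its children.

A *revealed label* is a singleton $\{q\}$ with $q\in Q$. A *hidden label* is a set of items that contains at least one pair, and contains both coordinates of each of its pairs. Informally, its states are values that a formula cannot tell apart at a node, and its pairs are differences that can be passed upwards.

A *step* is a tuple $(a;\ell;\ell_1,\dots,\ell_n)$ of a letter and labels, with $\ell$ and at least one $\ell_i$ hidden, that satisfies the following conditions.

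**(S1)** For every state $\iota\in\ell$ there is an $a$-transition $(\iota;\iota_1,\dots,\iota_n)$ with $\iota_h\in\ell_h$ for all $h$.

**(S2)** For every $i$ and every pair $\iota_i\in\ell_i$ there is an $a$-transition $(\iota;\iota_1,\dots,\iota_n)$ with $\iota\in\ell$ and $\iota_h\in\ell_h$ for all $h$.

A *chart* in a tree is a labelling of a connected set of nodes. Its highest node, the *top*, must be hidden. Every labelled node either has no labelled children or forms a step with all its children. Hidden nodes without labelled children are its *ends*. The chart has *depth* $D$ if all ends are exactly $D$ levels below the top.

### 3.2. Switches

Fix a set $\Lambda$ of hidden labels. A *port* is a tuple $(\ell,\iota)$ with $\iota\in\ell\in\Lambda$. It is a *state port* or a *pair port*, according to its item.

A *switch of depth $D$* is a tree with a run and two charts of depth $D$, called *old* and *new*, such that:

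- both charts have their top at the root and use hidden labels from $\Lambda$;
- every node is labelled by at least one chart;
- every label contains the item of its node.

The *input* of the switch is the port formed by the old label and the item of the root. An *output* is an end of either chart, and it is *clean* if it is an end of both. The port of an output consists of its item and its new label if it is an end of the new chart, and of its item and its old label otherwise. The letters of leaves play no role, since leaves will be replaced by trees.

For ports $\alpha,\beta$ and a set of ports $O$, we write:

- $\alpha\rightsquigarrow\beta$ if there are arbitrarily deep switches with input $\alpha$ and a clean output with port $\beta$;
- $\alpha\Rightarrow O$ if there are arbitrarily deep switches with input $\alpha$ whose outputs all have ports in $O$.

Let $B$ be the set of state ports $\beta$ such that $\alpha\rightsquigarrow^+\beta$ for every state port $\alpha$.

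**Definition 3.1.** A nonempty set $\Lambda$ is an *obstruction* if the following hold.

**(O1)** $\alpha\rightsquigarrow^+\beta$ for all pair ports $\alpha,\beta$.

**(O2)** Every label of $\Lambda$ occurs in a port of $B$.

**(O3)** All state ports belong to the least set $O\supseteq B$ such that $\alpha\Rightarrow O$ implies $\alpha\in O$.

**Theorem 3.2.** *A regular language with a threshold is definable if and only if it has no obstruction.*

For example, take the language of NAND expressions that evaluate to $1$, and let $\ell=\{0,1,(0,1),(1,0)\}$. Then $(\mathrm{nand};\ell;\ell,\ell)$ is a step and $\{\ell\}$ is an obstruction. Here the old and new charts can always coincide.

To see the use of two charts, take the unary trees that spell a word of $e^*(ae^*be^*)^*\#$ from the root. The states are $p$ (accepted), $q$ (accepted after prefixing $a$) and $\bot$. An obstruction is formed by
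$$\ell_p=\{p,\bot,(p,\bot)\},\qquad \ell_q=\{q,\bot,(q,\bot)\},\qquad \ell=\ell_q\cup\{p\}.$$
The step $(a;\ell_p;\ell)$ lets a run pass from $\bot$ down to $p$. Every step starting from $\ell$ has letter $e$. A switch along a long block of $e$'s then leads from $(\ell,p)$ to $(\ell_p,p)$.

**Lemma 3.3.** *It is decidable whether $L$ has an obstruction.*

*Proof.* There are finitely many sets $\Lambda$, so it suffices to compute $\rightsquigarrow$ and $\Rightarrow$.

The *description* of a node of a switch consists of its item and its old and new labels, where present. Being a switch is a condition on the description and letter of each node and the descriptions of its children. By Lemma 2.1, applied to each group of equally labelled children, this condition depends only on the multiplicities of the children's descriptions up to $c|Q|+1$. The extra $1$ accounts for the distinguished child in (S2).

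Let $E_D$ be the set of descriptions that can be continued downwards to depth $D$ with all output ports in $O$. Descriptions with no hidden label need no continuation. Then $E_{D+1}$ is a computable function of $E_D$. So the sequence is eventually periodic, and we can tell which descriptions occur in it infinitely often. This decides $\alpha\Rightarrow O$.

For $\alpha\rightsquigarrow\beta$, let $O$ contain all ports. Alongside $E_D$, keep the set of descriptions whose continuation can include a clean output with port $\beta$. ∎

## 4. From an obstruction to indistinguishable trees

**Proposition 4.1.** *If $L$ has an obstruction, then for every $K$ there are trees $\mathfrak T,\mathfrak T'$, exactly one of them in $L$, whose roots have the same $K$-type.*

### 4.1. The construction

Put $D=2K+3$. For each of the finitely many true statements $\alpha\rightsquigarrow\beta$ and $\alpha\Rightarrow O$, choose a witnessing switch of depth at least $D$. Let $\mathcal S$ be the finite set of steps in these switches. By (O1), every label of $\Lambda$ starts a step of $\mathcal S$. Let $\mathcal R$ be a finite set of trees with one member for every possible combination of a value and a $(K+1)$-type of the root.

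A *probe* is a tree covered by one chart of depth $2K+1$ with steps from $\mathcal S$. One of its ends is distinguished, and every revealed node $\{q\}$ is assigned a tree from $\mathcal R$ of value $q$. There are finitely many probes. We give each of them two runs that stay within its labels.

- For the *state run*, start at the root with a port of $B$, using (O2), and extend downwards by (S1).
- For the *pair run*, put a pair at the distinguished end, extend upwards by (S2), and then downwards by (S1).

The ends of a probe are its outputs, and all count as clean.

A *piece* is a chosen switch or a probe with one of its runs. Its leaves other than outputs are replaced by trees of the appropriate values, namely the assigned trees in the case of a probe.

We glue pieces by identifying an output with the root of a piece whose input is the port of that output. The chart that supplied this port is continued by the old chart of the next switch, or by the chart of the next probe. Thus a glued chart can end only at a clean output of a switch in which it is the old chart, or at an output to which no piece is attached.

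We build three kinds of terms.

1. By (O3), every state port $\alpha$ is the input of a finite term $F(\alpha)$, glued from switches, whose open outputs have ports in $B$. For $\alpha\in B$ this term is a single open output.

2. Fix $\beta_0\in B$. By the definition of $B$, we can glue pieces along clean outputs into a sequence from $\beta_0$ to $\beta_0$ that contains every probe with its state run, and in which every $\beta\in B$ is the input of some piece. Probes are left through their distinguished ends. Attach the terms $F(\alpha)$ to all outputs off this *main path*, and call the result $G$. Let $G_\beta$ be its subterm starting at a piece of the sequence with input $\beta$, with $G_{\beta_0}=G$.

3. Fix a pair port $(\ell,(p,p'))$. By (O1), we can build in the same way a term $H$ whose main path leads from this port to itself, begins with a switch, and contains every probe with its pair run.

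Nodes of a main path are hidden in every chart of their piece.

For $\beta\in B$, let $W_0(\beta)$ be any tree whose value is the state of $\beta$. Let $W_{i+1}(\beta)$ be $G_\beta$ with $W_i(\gamma)$ attached at each open output with port $\gamma$. For $i\ge1$ we have:

> (∗) $W_i(\beta)$ is a subtree of $W_i(\beta_0)$ rooted on its main path, and the main path of $W_i(\beta)$ ends at the root of $W_{i-1}(\beta_0)$.

Put $h_j=(j+1)(K+3)$ and $n=h_K$. The tree $\mathfrak T$ consists of a context separating $p$ from $p'$, followed by $K+2$ copies of $H$, followed by $F(\ell,p)$. Every remaining open output with port $\gamma$ receives $W_n(\gamma)$. The tree $\mathfrak T'$ is the same with $F(\ell,p')$ in place of $F(\ell,p)$. The runs give the values of the nodes, so exactly one of the two trees is in $L$.

A node has *layer* $i$ if it lies in an attached tree $W_i$ but in none of the trees $W_{i-1}$ attached within it. All other nodes have layer $n+1$. Layers of adjacent nodes differ by at most one.

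### 4.2. Safe nodes

A hidden node of a chart is *$j$-safe* in that chart if the top and all ends are at distance greater than $j$ from it.

**Claim 4.2.** *Let $j\le K$, and let $x$ have layer at least $K+3$ and be $j$-safe in some chart. Then there is a chart in which $x$ and all its hidden children are $j$-safe.*

*Proof.* Suppose a hidden child $y$ is not $j$-safe in the given chart. Then an end of that chart lies exactly $j$ levels below $y$. This end has positive layer, so it is a clean output of a switch.

Hence $x$ is hidden in the new chart of this switch and lies at least $D-j-1>K$ levels below its top. Every end of the new chart has layer $0$ or lies at least $D$ levels below an output of the switch. So the new chart is as required. ∎

For $j\le K$, let $Z_j$ consist of the nodes $x$ of $\mathfrak T$ and $\mathfrak T'$ such that:

- $x$ is at or below the root of copy number $j+2$ of $H$;
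- $x$ has layer at least $h_j$;
- every node on the path from the root of the second copy of $H$ to $x$ is $j$-safe in some chart.

Claim 4.2 has three consequences.

First, safety propagates down main paths. The clean output by which the main path leaves the first switch of $H$ is $K$-safe. So the main path of copy $j+2$ lies in $Z_j$.

Second, let $j<K$, $v\in Z_{j+1}$ and $h_j\le i\le h_j+j$. Then $v$ has a descendant in $Z_j$ that is the root of a copy of $W_i(\beta_0)$. Indeed, every step has a hidden child, so we can descend through $j$-safe nodes until the layer drops, and then follow main paths using (∗).

Third, by the same propagation, the main path of that copy lies in $Z_j$, except possibly for its last node.

Let $x\in Z_j$ be $j$-safe in a chart. Its *window* in this chart consists of the hidden nodes within distance $j$ of $x$, together with their revealed children. A hidden node at distance $d\le j$ from $x$ is $(j-d)$-safe, and so is every node between it and $x$. It therefore belongs to $Z_{j-d}$.

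Call $x,x'\in Z_j$ *$j$-twins* if they have isomorphic windows. The isomorphism must send $x$ to $x'$, send hidden nodes to hidden nodes with the same letter, and send revealed nodes to revealed nodes whose subtrees, taken alone, have the same $(K+1)$-type at the root.

Every window can be completed to a probe whose distinguished end lies below $x$. To do so, keep the steps at its hidden nodes, replace its revealed subtrees by their representatives in $\mathcal R$, and continue with arbitrary steps of $\mathcal S$. A non-output node of a probe can be safe only in the chart of that probe. Therefore, for any choice of window, every $x\in Z_j$ has a $j$-twin in each of the following places:

- on the main path of copy $j+2$ of $H$, in either tree;
- below any given node of $Z_{j+1}$, if $j<K$.

### 4.3. Equality of types

**Claim 4.3.** *Let $j\le K$.*

(a) *Any two $j$-twins have the same $j$-type.*

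(b) *If $j<K$, all nodes of $Z_{j+1}$ have the same set $\mathrm{Anc}_j$ and the same set $\mathrm{Desc}_j$.*

*Proof.* We use induction on $j$.

(a) We show by induction on $i\le j$ that corresponding hidden nodes within distance $j-i$ of the twins have the same $i$-type. For $i=0$ they have the same letter.

Let $y,y'$ correspond and lie within distance $j-i-1$. Their $i$-types agree, as do those of their parents and their hidden children. The $i$-types of their revealed children agree by Lemma 2.4(b). Both nodes are in $Z_{i+1}$, so (b) for $i$ gives the same $\mathrm{Anc}_i$ and $\mathrm{Desc}_i$. Hence their $(i+1)$-types agree.

(b) *Ancestors.* The roots of copy $j+2$ of $H$ in the two trees are $j$-twins. By (a) and Lemma 2.4(a), the nodes above them have the same $j$-types in both trees. All other ancestors of a node $v\in Z_{j+1}$ are in $Z_j$. Conversely, every node of $Z_j$ has a twin among the ancestors of $v$. So $\mathrm{Anc}_j(v)$ does not depend on $v$.

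*Descendants.* Let $v,v'\in Z_{j+1}$, and let $w$ be a descendant of $v$. We find the $j$-type of $w$ below $v'$. Let $x$ be the last node of $Z_j$ on the path from $v$ to $w$, and take the chart given for $x$ by Claim 4.2.

Suppose first that $w=x$, or that the path continues to a revealed child of $x$. Take a twin $x'$ of $x$ below $v'$. By (a), it has the $j$-type of $x$. If $w\neq x$, the corresponding revealed subtree under $x'$ has a node with the same $j$-type as $w$ when both subtrees are taken alone. Lemma 2.4(b) completes this case.

Otherwise the path continues to a $j$-safe child outside $Z_j$, so $x$ has layer exactly $h_j$. Let $z$ be the root of the attached tree $W_{h_j+j}(\beta)$ that contains $x$. By (∗) and Section 4.2, this tree has a copy below $v'$ whose root $z'$ is in $Z_j$. Let $x'$ be the copy of $x$.

The charts inside the two copies are identical. The only chart that enters the copy from outside and continues below $z'$ is the one in which $z'$ is $j$-safe. Hence the copy of a $j$-safe node is $j$-safe, and $x'\in Z_j$. Since $x$ lies at least $j$ levels below $z$, the nodes $x$ and $x'$ are $j$-twins. They have identical subtrees, so (a) and Lemma 2.4(b) show that the copy of $w$ has the $j$-type of $w$. ∎

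The roots of the last copy of $H$ in $\mathfrak T$ and $\mathfrak T'$ are $K$-twins. Claim 4.3(a) and Lemma 2.4(a) now prove Proposition 4.1. By Lemma 2.3, a language with an obstruction is not definable.

## 5. From indistinguishable trees to an obstruction

Assume throughout this section that $L$ is not definable.

### 5.1. Good nodes

A *$k$-witness* consists of two trees with different values that are identical outside the subtree of one node, the *hole*, where the hole has the same $k$-type in both trees. By Lemma 2.3 there are $k$-witnesses for all $k$, with the hole at the root. We push the hole as far down as possible and standardize what lies beyond it.

**Lemma 5.1.** *There are properties of nodes, called being $j$-good for $j=0,1,\dots$, such that:*

**(G1)** *Being $j$-good is type-determined, and $(j+1)$-good nodes are $j$-good.*

**(G2)** *A node with a $j$-good ancestor and a $j$-good descendant is $j$-good.*

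**(G3)** *If $v,v'$ are $j$-good, possibly in different trees, then $v$ or one of its ancestors has the $j$-type of $v'$.*

**(G4)** *For each $j$, only finitely many subtrees occur at nodes that are not $j$-good but have a $j$-good ancestor.*

**(G5)** *For all $j,k$ there is a $k$-witness whose hole is $j$-good in both trees.*

*Proof.* Put $\mathrm{Path}_j(v)=\mathrm{Anc}_j(v)\cup\{\mathrm{tp}_j(v)\}$. We construct sets $A_j$ of $j$-types and definable classes of trees $\mathcal T_0\supseteq\mathcal T_1\supseteq\cdots$. A node $v$ will be $j$-good if its tree is in $\mathcal T_j$ and $\mathrm{Path}_j(v)=A_j$.

A *$j$-exit* is a node whose parent satisfies $\mathrm{Path}_j=A_j$ while the node itself does not. No $j$-exit lies below another. In $\mathcal T_j$ only finitely many subtrees will occur at $j$-exits. To start, let $\mathcal T_{-1}$ contain all trees and let every node be $(-1)$-good.

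Assume stage $j-1$ is complete. Call a witness *eligible* if its hole is $(j-1)$-good in both trees. Among the sets that occur as $\mathrm{Path}_j(\text{hole})$ in eligible $k$-witnesses for arbitrarily large $k$, let $A_j$ be maximal under inclusion. Choose $N>j$ so large that:

- no eligible $N$-witness has $\mathrm{Path}_j(\text{hole})\supsetneq A_j$;
- the $N$-type of a node determines whether its tree is in $\mathcal T_{j-1}$, whether the node is a $j$-exit, and whether it lies below one;
- within $\mathcal T_{j-1}$, the $N$-type of a $(j-1)$-exit determines its subtree.

The last requirement can be met because having a given subtree is a definable property.

For every $N$-type of a $j$-exit, fix the subtree of some node of that type. Let $\mathcal T_j$ consist of the trees of $\mathcal T_{j-1}$ in which every $j$-exit carries one of these subtrees. This class is definable, and (G1)–(G4) follow from the definitions.

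For (G5), *normalize* a tree of $\mathcal T_{j-1}$ by replacing the subtree at each $j$-exit, one at a time, by the subtree fixed for its $N$-type. By Lemma 2.4(a), all $N$-types are preserved, so the result is in $\mathcal T_j$.

No replacement changes the value of the root. If the exit is $(j-1)$-good, a change would give an eligible $N$-witness with $\mathrm{Path}_j(\text{hole})\supsetneq A_j$. Otherwise it is a $(j-1)$-exit, and its subtree stays the same.

Next, consider nodes that do not lie below a $j$-exit. We claim that the $k$-type of such a node after normalization is determined by its $(N+2k)$-type before. This follows by induction on $k$. In the inductive step, relatives that do not lie below an exit are covered by the hypothesis. By Lemma 2.4(b), the new $k$-types below an exit are determined by the old $N$-type of the exit and the new $k$-type of its parent. They are therefore determined by the old $(N+2k+1)$-type of the exit, which proves the claim.

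Now take an eligible $(N+2k)$-witness with $\mathrm{Path}_j(\text{hole})=A_j$, and normalize both trees. The hole is not at or below an exit. By Lemma 2.4(a), the same replacements are made outside its subtree in both trees. The result is a $k$-witness as in (G5). ∎

We record a consequence of (G3).

**(G6)** *All $(j+1)$-good nodes have the same set of $j$-types in their subtrees.*

Indeed, the subtree of one such node is contained in the subtree of a node with the $(j+1)$-type of the other.

### 5.2. Limit types

Let $\Omega$ be the space of sequences $\sigma=(\sigma_0,\sigma_1,\dots)$ in which $\sigma_k$ is a realized $k$-type and $\sigma_{k+1}$ extends $\sigma_k$. A *neighbourhood* of $\sigma$ is obtained by fixing one $\sigma_k$. This space is compact. Every node has a sequence of types in $\Omega$, so we may say that a node lies in a neighbourhood, or is *near* $\sigma$.

We call $\tau$ a *child type* of $\sigma$ if, for every $k$, the type $\sigma_{k+1}$ records a child of type $\tau_k$. In this case $\tau$ determines $\sigma$, its *parent type*. The child types of $\sigma$ form a compact set, and every child $k$-type recorded in $\sigma_{k+1}$ extends to one of them.

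By (G1), the $j$-good elements form a decreasing sequence of clopen sets. Let $\mathcal C$ be their intersection. It is nonempty by (G5). By compactness, an open set containing $\mathcal C$ contains all *sufficiently good* nodes, that is, all $j$-good nodes for some $j$.

**Lemma 5.2.** *Let $\tau\in\mathcal C$.*

(a) *For every neighbourhood $U$ of $\tau$, all sufficiently good nodes have an ancestor and a descendant in $U$.*

(b) *The type $\tau$ has a parent type in $\mathcal C$ and a child type in $\mathcal C$. It is not the sequence of types of any node.*

*Proof.* For every $j$, some $j$-good node has a $j$-good child. Otherwise take a witness from (G5) with $k$ large. By (G4), the children of its hole carry subtrees from a fixed finite set, and each of these occurs equally often, up to $c$, in both trees. The hole then has the same value in both trees, a contradiction. By compactness, some $\sigma\in\mathcal C$ has a child type $\sigma'\in\mathcal C$.

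By (G3) and (G6), statement (a) holds if the node itself is allowed as the ancestor or descendant. To obtain a proper descendant, first go down to a node near $\sigma$, then to its child near $\sigma'$, and apply this weak statement again. To obtain a proper ancestor, first go up to a node near $\sigma'$, then to its parent, and do the same.

By (a) and (G2), for every $j$ the nodes near $\tau$ have a $j$-good parent and a $j$-good child. Compactness gives the first sentence of (b). A node with its types in $\mathcal C$ would have a child with the same property, which is impossible in a finite tree. ∎

### 5.3. Labels of limit types

For $\sigma\in\mathcal C$, let $X(\sigma)$ be the set of states that occur as values of nodes arbitrarily near $\sigma$.

To define the pairs, fix $k\ge1$ and choose $j$ such that every $j$-good node has the $k$-type of an element of $\mathcal C$. Take a $k$-witness with a sufficiently good hole. Each node on the path to the hole has the same $k$-type in both trees, and it *carries* the pair of its two values, which are distinct.

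By repeated use of Lemma 5.2(a), and by (G2), this path contains as many consecutive stretches of $j$-good nodes as we wish, each showing all $k$-types of elements of $\mathcal C$. Two endpoints of such stretches have the same $k$-type and carry the same pair. Repeat the part between them $k$ times in both trees. This preserves values and, by Lemma 2.4(a), $k$-types. Let $P_k$ be the path through these $k$ copies in the first tree.

By diagonalization, restrict $k$ to an infinite set on which the following holds: for every $r$, each combination of an $r$-type and a pair occurs either in almost all $P_k$ or in finitely many. Let $S(\sigma)$ be the set of pairs carried by nodes of these paths arbitrarily near $\sigma$. Each $P_k$ is finite, so Lemma 5.2(b) gives:

> (†) If $\pi\in S(\sigma)$ and $U$ is a neighbourhood of $\sigma$, then for all large $k$, each of the $k$ copies in $P_k$ has a node in $U$ carrying $\pi$.

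The set $S(\sigma)$ is nonempty because $\sigma_k$ occurs in $P_k$. Both coordinates of its pairs are in $X(\sigma)$, because the two trees have the same $k$-types along $P_k$. Thus
$$\ell(\sigma)=X(\sigma)\cup S(\sigma)$$
is a hidden label. We shall prove that $\Lambda=\{\ell(\sigma):\sigma\in\mathcal C\}$ is an obstruction.

Call a state $q$ *common at* $\sigma$ if, for every neighbourhood $U$ of $\sigma$, the subtree of every sufficiently good node contains a node in $U$ with value $q$. There are finitely many items, so we can fix a neighbourhood $U_\sigma$ of $\sigma$ such that:

- every node in $U_\sigma$ has its value in $X(\sigma)$;
- every node of a path $P_k$ that lies in $U_\sigma$ carries a pair in $S(\sigma)$;
- if $q$ is not common at $\sigma$, there are arbitrarily good nodes whose subtrees contain no node in $U_\sigma$ with value $q$.

**Lemma 5.3.** *Let $\sigma\in\mathcal C$. For every $j$ there is $J$ with the following property: if a node in $U_\sigma$ is not $j$-good but has a $J$-good ancestor, then its value is common at $\sigma$. In particular, some state is common at $\sigma$.*

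*Proof.* Take $J>j$ so large that $(J-1)$-types determine membership in $U_\sigma$ and identify the finitely many subtrees in (G4). Let $w$ be a node as in the statement. By (G6), the subtree of every $J$-good node contains a node with the $(J-1)$-type of $w$. That node is in $U_\sigma$ and has the value of $w$. By the choice of $U_\sigma$, this value is common.

For the last assertion, use Lemma 5.2(a) to choose $j$ such that all $j$-good nodes have a descendant in $U_\sigma$. A lowest node of $U_\sigma$ below a $J$-good node is then not $j$-good. ∎

### 5.4. Charts around good nodes

Let $\Phi\subseteq\mathcal C$ be finite. A chart in a tree is *$(\Phi,j)$-faithful* if:

- every hidden node lies in $U_\tau$ and has label $\ell(\tau)$, for some $\tau\in\Phi$;
- every revealed node is labelled by its value and is not $j$-good.

This property is preserved when $\Phi$ or $j$ grows.

**Lemma 5.4.** *Let $\sigma\in\mathcal C$ and $0\le r\le D$, and let $\rho$ be obtained from $\sigma$ by taking the parent type $r$ times. There are $\Phi$ and $j$ such that the following holds for all nodes $w$ sufficiently near $\sigma$. The node $v$ lying $r$ levels above $w$ is the top of a $(\Phi,j)$-faithful chart of depth $D$ that labels $v$ by $\ell(\rho)$ and $w$ by $\ell(\sigma)$.*

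*Proof.* We use induction on $D$. The case $D=0$ is immediate.

Let $D>0$. Choose a neighbourhood $V_\tau$ of every child type $\tau$ of $\rho$, as follows.

- If $\tau\in\mathcal C$, take $V_\tau\subseteq U_\tau$ from the inductive hypothesis for $\tau$, with $r=0$ and depth $D-1$.
- If $\tau\notin\mathcal C$, then for some $j_\tau$ the nodes near $\tau$ are not $j_\tau$-good but have a $j_\tau$-good parent. By (G4), we can choose $V_\tau$ so that its nodes also all have the same value $q_\tau$. Put $\ell(\tau)=\{q_\tau\}$.

Finitely many neighbourhoods $V_{\tau_1},\dots,V_{\tau_m}$ cover the child types. If $r>0$, include among the $\tau_i$ the child type on the way to $\sigma$. Some $\tau_i$ is in $\mathcal C$, by Lemma 5.2(b).

Take $k$ large enough that $k$-types distinguish the $\tau_i$ and determine membership in the $V_{\tau_i}$. Assign every child $k$-type recorded in $\rho_{k+1}$ to an index $i$ such that $V_{\tau_i}$ contains it, with the $k$-type of $\tau_i$ assigned to $i$. This divides the children of any node near $\rho$ into $m$ nonempty *groups*. For nodes sufficiently near $\rho$, the letter and the group sizes up to $c|Q|+1$ are fixed.

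Label $v$ by $\ell(\rho)$, and label its children in group $i$ by $\ell(\tau_i)$. Below the hidden children use the inductive hypothesis, with $r-1$ for the child leading to $w$ if $r>0$. Only finitely many sets $\Phi$ and numbers $j$ are involved. It remains to check that $v$ and its children form a step.

For (S1), let $q\in X(\rho)$. Choose $v'$ sufficiently near $\rho$ with value $q$. The values of its children in group $i$ belong to $\ell(\tau_i)$. By Lemma 2.1, we can redistribute them over the children of $v$, group by group, preserving multiplicities up to $c$. This gives the required transition.

For (S2), take a child $y$ of $v$ in group $i$ and a pair $\pi\in S(\tau_i)$. By (†), some path $P_{k'}$ contains a node $y'$ carrying $\pi$, as near $\tau_i$ as we wish, together with its parent $v'$. Then $v'$ is near $\rho$ and carries a pair of $S(\rho)$, and $y'$ is in group $i$. Put $\pi$ at $y$, and redistribute the values of the other children of $v'$ over the other children of $v$ as before. ∎

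### 5.5. Verification of the conditions

There are finitely many ports. So we can fix $D\ge1$ such that every switch over $\Lambda$ of depth at least $D$, with input $\alpha$, has two properties: $\alpha\rightsquigarrow\beta$ for the port $\beta$ of each clean output, and $\alpha\Rightarrow O$ for every $O$ containing all its output ports.

By Lemma 5.4 and compactness of $\mathcal C$, there are $\Phi$ and $j$ such that every $j$-good node $v$ is the top of a $(\Phi,j)$-faithful chart $\Gamma_v$ of depth $4D$. In each argument below we enlarge $\Phi$ and $j$ to cover the one or two further uses of Lemma 5.4.

We obtain switches as follows. Suppose a node is hidden in two faithful charts, both of which extend at least $e\ge D$ levels below it. Restrict the charts to these levels, discard unlabelled nodes, and take the values as the run. By the choice of the $U_\tau$, this is a switch of depth $e$. A path of $j$-good nodes from its root is hidden in both charts, so if it reaches depth $e$ it ends in a clean output.

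**Condition (O2).** Let $\alpha=(\ell(\sigma),q)$ be a state port, and let $\beta=(\ell(\tau),q')$ with $q'$ common at $\tau$. We show that $\alpha\rightsquigarrow^+\beta$.

Choose $v$ sufficiently near $\sigma$ with value $q$. By Lemma 5.4, it is the top of a faithful chart of depth $2D$ that labels it by $\ell(\sigma)$. By Lemma 5.2(a) and commonness, $v$ has a descendant $w$ at distance at least $2D$, sufficiently near $\tau$, with value $q'$. By (G2), the path from $v$ to $w$ is $j$-good.

Cut this path at nodes $v=v_0,v_1,\dots,v_m=w$ into parts of length between $D$ and $2D$, the last of length exactly $D$. Form a switch for each part. The new chart of the part starting at $v_i$ is $\Gamma_{v_i}$, except in the last part, where Lemma 5.4 with $r=D$ supplies a chart labelling $w$ by $\ell(\tau)$. The old chart is the initial chart at $v$ for the first part, and the preceding new chart for every other part.

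These switches lead from $\alpha$ to $\beta$ through clean outputs. Hence $\beta\in B$, and Lemma 5.3 gives (O2).

**Condition (O1).** Let $(\ell(\sigma),\pi)$ and $(\ell(\tau),\pi')$ be pair ports. For large $k$, all nodes of $P_k$ are $j$-good. By (†), its first copy contains a node $v$ near $\sigma$ carrying $\pi$, and its last copy contains a node $w$ near $\tau$ carrying $\pi'$. Their distance is at least $2D$.

Repeat the preceding construction, using the carried pairs as the items on the path from $v$ to $w$. They belong to the labels by the choice of the neighbourhoods $U_\tau$. This proves (O1).

**Condition (O3).** Let $(\ell(\sigma),q)$ be a state port. Take $J\ge j$ as in Lemma 5.3 for all $\tau\in\Phi$. Choose a $J$-good node $v$ with value $q$, so near $\sigma$ that it has an initial chart as above. Form the switch of depth $D$ with this old chart and the new chart $\Gamma_v$. Treat each output $w$ as follows.

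- If $w$ is $j$-good, it is clean by (G2). Attach a switch of depth $D$ whose old chart is the current new chart and whose new chart is $\Gamma_w$. Treat its outputs in the same way.
- If $w$ is not $j$-good, its port is $(\ell(\tau),q')$ for some $\tau\in\Phi$ with $w\in U_\tau$. By Lemma 5.3, $q'$ is common at $\tau$. So this port is in $B$, and we stop.

The tree is finite, so the process terminates. This proves (O3) and completes the proof of Theorem 3.2. ∎

## 6. Decidability

*Proof of Theorem 1.1.* The stated equivalences between logics are Theorem 2.2.

**Part 1.** Test whether $L$ has a threshold, and reject if it has none. Otherwise apply Theorem 3.2 and Lemma 3.3.

**Part 2.** We claim that $L$ is definable in $\mathrm{CoreXPath}[\downarrow,\downarrow_+]$ exactly when it is definable in $\mathrm C^2[\downarrow,\downarrow_+]$ and has threshold $1$. Both conditions are necessary, the second because modal formulas are unaffected by duplicating the subtree of a child.

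Conversely, suppose $L$ has threshold $1$ and membership in $L$ depends only on the $k$-type of the root, with $k\ge1$. Define *modal types* like types, but count children only up to $1$. They are definable in $\mathrm{CoreXPath}[\downarrow,\downarrow_+]$. Inflate a tree by recursively replacing every child by $k$ copies. This preserves its value. By induction on $i\le k$, the $i$-type of a copy is determined by the modal $i$-type of the original. So the modal $k$-type of the root determines membership in $L$.

**Part 3.** Suppose that nodes in trees of $L$ have at most $d$ children. Add to each letter the position of the node among its siblings, and close the resulting language under reordering of siblings. This gives a regular language $L^\sharp$.

If CoreXPath defines $L$, then $\mathrm C^2[\downarrow,\downarrow_+]$ defines $L^\sharp$. Indeed, correctness of the numbering is expressible, and a move to a sibling is a move to the parent followed by a move to a suitably numbered child.

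Conversely, take a $\mathrm C^2[\downarrow,\downarrow_+]$ definition of $L^\sharp$. Replace the numbers by their definitions using $\to$, and require at most $d$ children at every node. The result defines $L$ in $\mathrm C^2$ over all four relations. So Part 3 reduces to Part 1. ∎

There are exponentially many labels and descriptions. The procedure of Part 1 therefore runs in time doubly exponential in the size of $Q$ and of deterministic automata for $\delta$. When the answer is positive, a defining formula can be found by enumeration, since equivalence of regular tree languages is decidable.

## 7. Conclusions

Definability in $\mathrm F_1$ is decidable over unordered unranked trees with the child and descendant relations, and over ranked trees with all four relations. In both cases undefinability is detected by a finite condition on the automaton.

The main remaining case is that of ordered trees with unbounded branching. Our proof uses the absence of sibling order in Lemma 5.4, where values are redistributed freely within a group of children. We also leave open definability in $\mathrm{FO}^2[\downarrow,\downarrow_+]$ over unranked trees, which lies strictly between the classes in Parts 1 and 2 of Theorem 1.1, and the exact complexity of the problems decided here.
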